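# A short proof of Haldane's asymptotics in an iid random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boenkost and Kersting determined the asymptotic survival probability $\pi$ of a slightly supercritical branching process in an iid random environment, using a limit theorem for perpetuities. We give a short, self-contained proof of their theorem. It consists of taking the expectation and the expected logarithm of the fixed-point equation for the quenched survival probability. The proof needs weaker moment assumptions and gives more: $\pi=(2/\sigma^2+o(1))(\mathbb E\log M)^+$, where $M$ is the random offspring mean and $\sigma^2$ the limiting offspring variance. This holds arbitrarily close to criticality, and so also gives the exact asymptotics in the border case they left open.

## 1. Introduction

Let $P$ be a random probability measure on $\{0,1,2,\dots\}$, and let the *environment* $P_1,P_2,\dots$ consist of independent copies of $P$. The branching process $(Z_n)$ starts from $Z_0=1$. Given the environment, individuals reproduce independently, those of generation $n-1$ with offspring law $P_n$.

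Let $U$ have conditional law $P$ given $P$, and assume that $M=\mathbb E[U\mid P]$ is almost surely positive. Put

$$
\varepsilon=\mathbb EM-1,\qquad \nu=\operatorname{Var}M,\qquad \lambda=\mathbb E\log M,\qquad \pi=\lim_{n\to\infty}\mathbb P(Z_n>0).
$$

The process is *subcritical* if $\lambda<0$. We write $x^+=\max(x,0)$ and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

Consider a sequence of such processes, indexed by $N$. We suppress the index, and asymptotic notation refers to $N\to\infty$. The hypotheses are

$$
0<\varepsilon\to0,\qquad \operatorname{Var}U\to\sigma^2>0,\qquad \|U\|_4=O(1),\qquad \|1/M\|_4=O(1),\tag{A}
$$

$$
\|M-\mathbb EM\|_4=O(\sqrt\nu).\tag{B}
$$

**Theorem 1.** *Assume* (A) *and* (B).

- (i) *If $\nu/\varepsilon\to0$, then $\pi\sim2\varepsilon/\sigma^2$.*
- (ii) *If $\nu/\varepsilon\to\rho\in(0,2)$, then $\pi\sim(2-\rho)\varepsilon/\sigma^2$.*
- (iii) *If $\nu/\varepsilon\to2$, then $\pi=o(\varepsilon)$.*
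- (iv) *If $\liminf\nu/\varepsilon>2$, then for large $N$ the process is subcritical and $\pi=0$.*

### Previous work

For Galton–Watson processes, the formula $\pi\sim2\varepsilon/\sigma^2$ goes back to Haldane [6]. General versions were proved by Eshel [4], Athreya [1] and Hoppe [7]. In a random environment, the criterion for $\pi>0$ is due to Smith and Wilkinson [10] and Athreya and Karlin [2]. Approximations to $\pi$ in fluctuating environments appear in the biological literature; see [5, 9].

Theorem 1 is the main theorem of Boenkost and Kersting [3, Theorem 1]. They assume (A) and (B) with $\|\cdot\|_{4+\delta}$ in place of $\|\cdot\|_4$ for some $\delta>0$, so their hypotheses imply ours. Their proof, the only earlier one known to us, has four parts:

1. a series representation of the reciprocal of the quenched survival probability;
2. a comparison of that series with a perpetuity, using shape-function estimates from [8];
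3. a limit theorem for perpetuities, proved through Laplace transforms and a Bessel-type differential equation;
4. a proof of uniform integrability based on the Fuk–Nagaev inequality.

They describe a more precise treatment of case (iii) as a challenge.

### What is new

Our proof of Theorem 1 uses none of these four parts and quotes no result on branching processes. Its tools are dominated convergence and the inequalities of Jensen and Hölder. It passes through the following statement, which does not need (B) and gives the exact asymptotics in case (iii) as well.

**Theorem 2.** *Under* (A),

$$
\pi=\Big(\frac2{\sigma^2}+o(1)\Big)\lambda^+ .
$$

Theorem 1 then follows by expanding $\log M$ around $M=1$.

The idea is as follows. The quenched survival probability $Q$ has mean $\pi$ and satisfies a fixed-point equation $Q\overset d=QR(Q)$. Taking expected logarithms gives a *linear* equation for $\pi$, with an error $O(\mathbb EQ^2)$. Taking plain expectations shows that $\mathbb EQ^2=O(\varepsilon\pi)$. The limit law of $Q/\varepsilon$ is never needed. Accordingly, we do not reprove the distributional limit theorems of [3], which are of independent interest.

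The fixed-point equation is classical [10]. So is the use of its logarithm, which underlies the treatment of the extinction criterion in [2], and we claim no novelty for identity (5) below. Our contribution is to combine that identity with the second-moment bound (6), which turns it into a sharp estimate of $\pi$.

## 2. An inequality for a single process

In this section the process is fixed. Put

$$
a=\mathbb E\frac{U(U-1)}M,\qquad b=\mathbb E\frac{U^3}M,\qquad c=\mathbb E(U-1)^+ .
$$

Note that $0\le a\le b$ and $c\ge\varepsilon$.

**Proposition 3.** *Suppose that $0<\varepsilon<\infty$, $b<\infty$ and $\mathbb E|\log M|<\infty$. Then*

$$
|2\lambda^+-a\pi|\le\frac{b\,\varepsilon}{c}\,\pi .\tag{1}
$$

*Moreover, $\pi=0$ if $\lambda\le0$.*

**Proof.** Take $(P,U)$ independent of the environment, and let $f,f_1,f_2,\dots$ be the generating functions of $P,P_1,P_2,\dots$. For $x\in[0,1]$ define

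$$
R(x)=\mathbb E\Big[\sum_{j=0}^{U-1}(1-x)^j\,\Big|\,P\Big]=\int_0^1f'(1-tx)\,dt,\tag{2}
$$

so that $xR(x)=1-f(1-x)$. The random function $R$ is continuous and nonincreasing, with $R(0)=M$ and $R(1)=1-f(0)>0$.

Given the environment, the probability that $Z_n>0$ is $Q_n=1-f_1\circ\cdots\circ f_n(0)$. The sequence $Q_n$ decreases from $Q_0=1$ to a limit $Q$, and $\mathbb EQ=\pi$. Since $(f_1,\dots,f_{n+1})$ has the same law as $(f,f_1,\dots,f_n)$,

$$
Q_{n+1}\overset d=Q_nR(Q_n),\qquad\text{and in the limit}\qquad Q\overset d=QR(Q).\tag{3}
$$

Here $R$ is independent of $Q_n$ and $Q$.

**Step 1: expanding $\log R$.** Define the deterministic function

$$
g(x)=\mathbb E\log\frac M{R(x)}\ge0 .
$$

We claim that

$$
|2g(x)-ax|\le bx^2\qquad(0\le x\le1).\tag{4}
$$

Given $P$, let $K$ have generating function $f'/M$. Then $\mathbb EK=a$ and $\mathbb EK^2=\mathbb E[U(U-1)^2/M]\le b$. If $T$ is uniform on $(0,1)$ and independent of $(P,K)$, then (2) reads

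$$
R(x)/M=\mathbb E\big[(1-Tx)^K\mid P\big].
$$

By Jensen's inequality,

$$
g(x)\le-\mathbb E[K\log(1-Tx)]=a\sum_{j\ge1}\frac{x^j}{j(j+1)}\le\frac{ax}2+\frac{ax^2}2 .
$$

In the other direction, $-\log y\ge1-y$ and $(1-u)^k\le1-ku+k^2u^2/2$ give

$$
g(x)\ge\mathbb E\big[1-(1-Tx)^K\big]\ge\frac{ax}2-\frac{bx^2}6 .
$$

This proves (4).

In particular $g(1)<\infty$. Hence $|\log R(x)|$ is bounded, uniformly in $x$, by the integrable variable $W=|\log M|+\log(M/R(1))$.

**Step 2: the expected logarithm of (3).** We claim that

$$
\mathbb Eg(Q)=\lambda^+.\tag{5}
$$

By (3) and induction, each $\log Q_n$ is integrable, and

$$
\mathbb E\log R(Q_n)=\mathbb E\log Q_{n+1}-\mathbb E\log Q_n\le0 .
$$

Dominated convergence gives $\lambda-\mathbb Eg(Q)=\mathbb E\log R(Q)\le0$. Since $g\ge0$, it follows that $\mathbb Eg(Q)\ge\lambda^+$.

For the converse, let $\eta>0$. The function $\log(\eta+x)$ is bounded on $[0,1]$, so (3) gives

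$$
\mathbb E\log\frac{\eta+QR(Q)}{\eta+Q}=0 .
$$

The fraction lies between $1$ and $R(Q)$, so its logarithm is dominated by $W$. As $\eta\downarrow0$, the fraction tends to $R(Q)$ if $Q>0$, and it equals $1$ if $Q=0$. By dominated convergence, independence and $g(0)=0$,

$$
0=\mathbb E\big[\mathbf 1_{\{Q>0\}}\log R(Q)\big]=\lambda\,\mathbb P(Q>0)-\mathbb Eg(Q).
$$

Thus $\mathbb Eg(Q)\le\lambda^+$, which proves (5).

**Step 3: the expectation of (3).** In the sum in (2), each of the $(U-1)^+$ terms with $j\ge1$ is at most $1-x$. Hence $\mathbb ER(x)\le1+\varepsilon-cx$. By (3),

$$
\pi=\mathbb E[QR(Q)]\le(1+\varepsilon)\pi-c\,\mathbb EQ^2,
$$

that is,

$$
\mathbb EQ^2\le\varepsilon\pi/c.\tag{6}
$$

Now (5), (4) and (6) give

$$
|2\lambda^+-a\pi|=\big|\mathbb E[2g(Q)-aQ]\big|\le b\,\mathbb EQ^2\le b\varepsilon\pi/c,
$$

which is (1).

Finally, for $x>0$ we have $R(x)\le M$ and $\mathbb E[M-R(x)]\ge cx>0$, so $g(x)>0$. If $\lambda\le0$, then (5) forces $Q=0$ almost surely. ∎

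## 3. Proof of Theorem 2

By Hölder's inequality, $b\le\|U\|_4^3\,\|1/M\|_4=O(1)$. Also $|\log M|\le M+1/M$, so Proposition 3 applies for large $N$. Put

$$
s=\mathbb E[U(U-1)]=\operatorname{Var}U+\varepsilon(1+\varepsilon),
$$

so that $s\to\sigma^2$. Since $U(U-1)\le\sqrt{(U-1)^+}\,U^{3/2}$, the Cauchy–Schwarz inequality gives $s^2\le c\,\mathbb EU^3$. Hence $1/c=O(1)$.

When $\lambda\le0$, both $\pi$ and $\lambda^+$ vanish. We may therefore restrict attention to the indices $N$ with $\lambda>0$. Along these,

$$
\mathbb E[M-1-\log M]=\varepsilon-\lambda<\varepsilon\to0 .
$$

The function $m-1-\log m$ is nonnegative, and it is bounded away from $0$ outside any neighbourhood of $1$. So $M\to1$ in probability. As $1/M$ is bounded in $L^4$, it converges to $1$ in $L^2$, and

$$
|a-s|\le\|U\|_4^2\,\|1/M-1\|_2\to0 .
$$

Thus $a\to\sigma^2$, and (1) yields $2\lambda=(a+O(\varepsilon))\pi=(\sigma^2+o(1))\pi$. ∎

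## 4. Proof of Theorem 1

It remains to estimate $\lambda$. Put $D=M-1$ and $v=\mathbb ED^2=\nu+\varepsilon^2$. By (B), $\|D\|_4=O(\sqrt v)$. By Hölder's inequality and (A), there is a constant $C$ such that, for large $N$,

$$
\mathbb E|D|^3\le Cv^{3/2},\qquad \mathbb E\big[|D|^3/M\big]\le Cv^{3/2}.
$$

In the identity $D-\log M=\int_1^M\frac{t-1}t\,dt$, the denominator $t$ lies between $\min(1,M)$ and $1+|D|$. Therefore

$$
\frac{D^2}{1+|D|}\le2(D-\log M)\le\frac{D^2}{\min(1,M)}\le D^2+\frac{|D|^3}M .
$$

By Cauchy–Schwarz, the leftmost term has expectation at least $v^2/\mathbb E[D^2(1+|D|)]$. Taking expectations thus gives

$$
\frac v{1+C\sqrt v}\le2(\varepsilon-\lambda)\le v\,(1+C\sqrt v).\tag{7}
$$

**Cases (i)–(iii).** Suppose $\nu/\varepsilon\to\rho\in[0,2]$. Then $v\to0$ and $v/\varepsilon\to\rho$, so (7) gives $2\lambda/\varepsilon\to2-\rho$. By Theorem 2,

$$
\frac\pi\varepsilon\to\frac{2-\rho}{\sigma^2}.
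$$

This is the assertion in all three cases.

**Case (iv).** There is an $r>2$ with $v\ge r\varepsilon$ for large $N$. The left side of (7) is increasing in $v$. So, whether or not $v\to0$,

$$
2(\varepsilon-\lambda)\ge\frac{r\varepsilon}{1+C\sqrt{r\varepsilon}}>2\varepsilon
$$

for large $N$. Hence $\lambda<0$, and $\pi=0$ by Proposition 3. ∎

## 5. The border case

In case (iii), inequality (7) gives $2\lambda=2\varepsilon-\nu+O(\varepsilon^{3/2})$. Theorem 2 therefore sharpens $\pi=o(\varepsilon)$ as follows.

- If $(2\varepsilon-\nu)/\varepsilon^{3/2}\to+\infty$, then $\pi\sim(2\varepsilon-\nu)/\sigma^2$.
- If $(2\varepsilon-\nu)/\varepsilon^{3/2}\to-\infty$, then $\pi=0$ for large $N$.

Theorem 2 also applies in the remaining window, but there $\varepsilon$, $\nu$ and $\sigma^2$ no longer determine the answer. For example, let $\xi$ be a fixed bounded random variable with mean $0$ and variance $1$. For small $\varepsilon$, let $P$ be Poisson with mean

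$$
M=1+\varepsilon+\sqrt{2\varepsilon}\,\xi .
$$

Then (A) and (B) hold, with $\sigma^2=1$ and $\nu=2\varepsilon$ exactly. Taylor's formula gives $\lambda=\frac13(2\varepsilon)^{3/2}\,\mathbb E\xi^3+O(\varepsilon^2)$. Hence

$$
\pi\sim\tfrac23(2\varepsilon)^{3/2}\,\mathbb E\xi^3\quad\text{if }\mathbb E\xi^3>0,
$$

while $\pi=0$ for small $\varepsilon$ if $\mathbb E\xi^3<0$.

## References

[1] K. B. Athreya, Rates of decay for the survival probability of a mutant gene, *J. Math. Biol.* 30 (1992), 577–581.

[2] K. B. Athreya and S. Karlin, On branching processes with random environments I: Extinction probabilities, *Ann. Math. Statist.* 42 (1971), 1499–1520.

[3] F. Boenkost and G. Kersting, Haldane's asymptotics for supercritical branching processes in an iid random environment, arXiv:2109.10684.

[4] I. Eshel, On the survival probability of a slightly advantageous mutant gene with a general distribution of progeny size: a branching process model, *J. Math. Biol.* 12 (1981), 355–362.

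[5] P. Haccou and Y. Iwasa, Establishment probability in fluctuating environments: a branching process model, *Theor. Popul. Biol.* 50 (1996), 254–280.

[6] J. B. S. Haldane, A mathematical theory of natural and artificial selection, Part V: Selection and mutation, *Proc. Cambridge Philos. Soc.* 23 (1927), 838–844.

[7] F. M. Hoppe, Asymptotic rates of growth of the extinction probability of a mutant gene, *J. Math. Biol.* 30 (1992), 547–566.

[8] G. Kersting, A unifying approach to branching processes in a varying environment, *J. Appl. Probab.* 57 (2020), 196–220.

[9] J. Ripa and U. Dieckmann, Mutant invasions and adaptive dynamics in variable environments, *Evolution* 67 (2013), 1279–1290.

[10] W. L. Smith and W. E. Wilkinson, On branching processes in random environments, *Ann. Math. Statist.* 40 (1969), 814–827.
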